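\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Db}{{\rm D}^b}
\newcommand{\tD}{{\widetilde D}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sExt}{{\mathcal E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}

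\begin{document}

\baselineskip=16pt

\title{Fano hosts for stacky curves and toroidal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14F08, 14H60, 14J45}


\begin{abstract}
Let $\cX$ be a smooth proper Deligne--Mumford stack of dimension one over
the complex numbers. The derived category of $\cX$ is shown to embed fully
faithfully in that of a smooth Fano variety. Thus Bondal's Fano visitor
question has a positive answer for stacks of dimension one. If $\cX$ has
trivial generic stabiliser, the Fano variety can be taken to be the product
of a moduli space of parabolic bundles of rank two and a power of the
blown-up plane. It is deduced that every smooth projective variety which is
birationally dominated by the blow-up of a product of curves in a monomial
ideal is a Fano visitor. This includes all smooth projective varieties with
a torus action of complexity one, and all blow-ups of geometrically ruled
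surfaces in distinct points.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth complex projective variety and let $\Db(Y)$ be its
bounded derived category of coherent sheaves. One says that $Y$ is a
{\em Fano visitor} if there is a fully faithful exact functor
$\Db(Y)\to\Db(F)$ for some smooth Fano variety $F$, which is then called a
{\em Fano host} of $Y$. A. Bondal asked whether every $Y$ is a Fano visitor
(see \cite{kkll}). The same question can be put when $Y$ is a smooth proper
Deligne--Mumford stack; we shall always require the host to be a variety.

Positive answers have come from two sources. The first is projective
geometry. Y.-H. Kiem, I.-K. Kim, H. Lee and K.-S. Lee \cite{kkll} found
hosts for all smooth complete intersections, and A. Kuznetsov \cite{ku2}
found them for general Enriques surfaces. Kiem and K.-S. Lee \cite{kl}
brought stacks into the problem, and treated many further varieties at the
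price of allowing the host to be an orbifold. The second source is the
theory of vector bundles on curves. M. S. Narasimhan \cite{na} proved that
a curve of genus at least $2$ has as host its moduli space of stable bundles
of rank $2$ with fixed determinant of odd degree; for a general curve this
was found independently by A. Fonarev and Kuznetsov \cite{fk}. The result
was extended to higher rank by P. Belmans and S. Mukhopadhyay \cite{bm} and
by K.-S. Lee and H.-B. Moon \cite{lm}.

In this paper we settle the question for all stacks of dimension one.
This has consequences for ordinary varieties of every dimension. Indeed, a
product of stacky curves with large stabilisers has room in its derived
category for the toroidal blow-ups of the underlying product of curves.

We fix a smooth connected projective curve $C$ of genus $g\ge0$ and a
reduced divisor $D=p_1+\cdots+p_n$ on it, where $n$ is odd and
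$n\ge5-2g$. Let $M=M(C,D)$ be the moduli space of stable parabolic bundles
of rank $2$ on $C$ with trivial determinant and weights $(0,\frac12)$ at
each $p_i$. It is a smooth Fano variety of dimension $3g-3+n$. We write
$\FF_1$ for the blow-up of $\PP^2$ in a point. By an {\em orbifold curve}
we mean a smooth proper connected Deligne--Mumford curve with trivial
generic stabiliser. We prove first

\medskip
{\bf Theorem \ref{orb}.}
{\em Let $\cX$ be an orbifold curve with coarse space $C$. Suppose that its
stacky points lie in $D$ and that their orders divide $m\ge2$. Then
$M(C,D)\times\FF_1^{\,m-2}$ is a Fano host of $\cX$.}

\medskip
{\bf Theorem \ref{dm}.}
{\em Every smooth proper Deligne--Mumford stack of dimension one is a Fano
visitor.}
\medskip

For $C=\PP^1$ and $m=2$, a host is provided by Kuznetsov's description
\cite{ku1} of the derived category of an intersection of two quadrics.
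In the same case Fonarev \cite{fo} has proposed a semiorthogonal
decomposition of $\Db(M)$. Our proof for $m=2$ uses the Hecke correspondence
of Narasimhan and S. Ramanan \cite{nr}, in the manner of I. Biswas,
L. Brambila-Paz and P. E. Newstead \cite[\S3]{bbn}, and a weight argument of
C. Teleman \cite{te}. For $m>2$ the obvious candidate for a host is a moduli
space of parabolic bundles of rank $m$, but there the anticanonical weights
lie on a wall (Remark \ref{wall}). We reduce to $m=2$ instead, and the
factors $\FF_1$ arise from this reduction.

Now let $X=C_1\times\cdots\times C_k$ be a product of smooth connected
projective curves. We call a divisor on $X$ {\em vertical} if its components
are fibres of the projections $X\to C_i$. We call an ideal sheaf
{\em monomial} if it is a non-empty finite sum of ideals $\cO_X(-G)$ with
$G$ effective and vertical. Our result for varieties is

\medskip
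{\bf Theorem \ref{tor}.}
{\em Let $I$ be a monomial ideal on $X=C_1\times\cdots\times C_k$, and let
$Y$ be a smooth projective variety which admits a birational morphism
$\Bl_IX\to Y$. Then $Y$ has a Fano host of the form
$$
M(C_1,D_1)\times\cdots\times M(C_k,D_k)\times\FF_1^{\,N}.
$$}

In particular, every smooth projective variety $Y$ with a faithful action of
a torus of dimension $\dim Y-1$ is a Fano visitor, whatever the genus of the
quotient curve (Corollary \ref{tvar}). So is the blow-up of any geometrically
ruled surface in a finite set of distinct points (Corollary \ref{pts}). We do
not treat arbitrary configurations of infinitely near points, and Bondal's
question for general $Y$ remains open.

{\it Notation and assumptions.} The ground field is $\CC$. Derived categories
carry their standard dg enhancements. For smooth proper Deligne--Mumford
stacks, we write $\cX\prec\cX'$ if there is a fully faithful functor
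$\Db(\cX)\to\Db(\cX')$ which lifts to the enhancements. If $D$ is a simple
normal crossing divisor on a smooth projective variety $X$, then $X_m$
denotes the stack obtained by taking the $m$-th root of every component of
$D$ \cite{ca}. A tilde denotes the reduced inverse image of a divisor in a
root stack; thus $D$ pulls back to $m\tD$. Projective bundles parametrise
lines, and $(\ )^\vee$ is the derived dual.

\section{Derived categories of root stacks}

We begin with two general methods of producing embeddings.

\begin{lemma}\label{basic}
{\rm (i)} If $f:\cX'\to\cX$ satisfies $Rf_*\cO_{\cX'}=\cO_\cX$, then
$\cX\prec\cX'$. This applies to root constructions and to birational
morphisms of smooth projective varieties.

{\rm (ii)} Let $\cX_i$, $\cX_i'$ be smooth projective varieties or root
stacks over them. If $\cX_i\prec\cX'_i$ for $i=1,2$, then
$\cX_1\times\cX_2\prec\cX'_1\times\cX'_2$.

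{\rm (iii)} If $F_1$ and $F_2$ are smooth Fano varieties, then
$F_1\sqcup F_2\prec F_1\times\PP^1\times F_2\times\PP^1$.
\end{lemma}

\begin{proof}
(i) The functor $Lf^*$ is fully faithful by the projection formula.

(ii) These stacks are quotients of quasi-projective schemes by tori. By
\cite[Theorem 1.2]{bfn}, $\Db(\cX_1\times\cX_2)$ is the idempotent complete
triangulated hull of the tensor product of the dg categories $\Db(\cX_i)$.
A tensor product of fully faithful dg functors over a field is fully faithful.

(iii) Let ${\mathcal A}_i\subset\Db(F_i\times\PP^1)$ be the subcategory
$\Db(F_i)\boxtimes\cO(1)$. The structure sheaf of $F_i\times\PP^1$ is
exceptional, and $R\Hom({\mathcal A}_i,\cO)=0$. By the K\"unneth formula,
${\mathcal A}_1\boxtimes\cO$ and $\cO\boxtimes{\mathcal A}_2$ are copies of
$\Db(F_1)$ and $\Db(F_2)$ with no morphisms between them in either direction.
\end{proof}

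For a morphism $\pi:\cX\to\cB$ we put
$$
h(F,F')\,:=\,R\pi_*R\sHom(F,F').
$$
A vector bundle $P$ on $\cX$ is a {\em relative generator} if $h(P,F)\ne0$
for every non-zero complex $F$ with quasi-coherent cohomology. This condition
is \'etale local on $\cB$. The next lemma is the usual relative tilting
argument (compare \cite{vdb}).

\begin{lemma}\label{tilt}
Let $\pi:\cX\to\cB$ and $\pi':\cX'\to\cB$ be morphisms of smooth proper
Deligne--Mumford stacks. Let $P$ be a relative generator on $\cX$ and $T$ a
coherent sheaf on $\cX'$. Suppose that $h(P,P)$ and $h(T,T)$ are concentrated
in degree $0$ and are isomorphic as $\cO_\cB$-algebras. Then $\cX\prec\cX'$.
\end{lemma}

\begin{proof}
Call the common algebra $\Lambda$. On the derived categories of complexes
with quasi-coherent cohomology we have a functor
$$
L_T:{\rm D}_{qc}(\Lambda)\longrightarrow{\rm D}_{qc}(\cX'),\qquad
N\longmapsto\pi'^{-1}N\otimes^L_{\pi'^{-1}\Lambda}T,
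$$
with right adjoint $h(T,-)$. As $\cX'$ is smooth, $T$ is perfect, so
both functors commute with direct sums. The unit $N\to h(T,L_TN)$ is an
isomorphism for $N=\Lambda$. Over an affine scheme \'etale over $\cB$, the
object $\Lambda$ generates ${\rm D}_{qc}(\Lambda)$. Hence the unit is always
an isomorphism, and $L_T$ is fully faithful.

The same holds for $L_P$. Its right adjoint kills no non-zero object, so
$L_P$ is an equivalence. Over an affine scheme \'etale over $\cB$, the bundle
$P$ is a compact generator, and so every perfect complex lies in the thick
subcategory generated by $P$. Since $L_T\circ L_P^{-1}$ takes $P$ to $T$, it
takes perfect complexes to perfect complexes. It therefore restricts to the
required embedding.
\end{proof}

Let $C$, $D$ and $M$ be as in the introduction, and let $C_m$ be the $m$-th
root stack of $(C,D)$. The next two propositions will be proved in Sections
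\ref{hecke} and \ref{order} respectively.

\begin{propn}\label{two}
$M$ is a smooth Fano variety, and $C_2\prec M$.
\end{propn}

\begin{propn}\label{reduce}
$C_m\prec C_2\times\FF_1^{\,m-2}$ for every $m\ge2$.
\end{propn}

Granting these, we can deduce our results on curves.

\begin{thm}\label{orb}
Let $\cX$ be an orbifold curve with coarse space $C$. Suppose that its stacky
points lie in $D$ and that their orders divide $m\ge2$. Then
$M(C,D)\times\FF_1^{\,m-2}$ is a Fano host of $\cX$.
\end{thm}

\begin{proof}
An orbifold curve is obtained from its coarse space by taking roots at the
stacky points. So $C_m$ is obtained from $\cX$ by taking further roots. By
Lemma \ref{basic} and the two propositions,
$$
\cX\,\prec\,C_m\,\prec\,C_2\times\FF_1^{\,m-2}\,\prec\,M\times\FF_1^{\,m-2}.
$$
The last variety is a product of Fano varieties.
\end{proof}

The conditions on $n$ can always be met by enlarging $D$, so this theorem
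applies to every orbifold curve.

\begin{thm}\label{dm}
Every smooth proper Deligne--Mumford stack of dimension one is a Fano visitor.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(iii) we may suppose that the stack $\cX$ is connected.
Let $H$ be its generic stabiliser. There is a morphism $\pi:\cX\to\cB$ to an
orbifold curve which, \'etale locally on $\cB$, is a projection
$U\times BH\to U$ (see \cite[\S4]{bn}).

Choose a finite surjection from a smooth connected curve onto $\cX$. It is
flat, and the direct image of the structure sheaf is a vector bundle $P$
whose fibres contain every irreducible representation of $H$. Thus $P$ is a
relative generator, and $\Lambda=h(P,P)$ is \'etale locally a product of
matrix algebras. Its centre defines a finite \'etale cover
$\pi':\cX'\to\cB$, on which $\Lambda$ is an Azumaya algebra. The components
of $\cX'$ are orbifold curves.

By Tsen's theorem, $\Lambda$ is the endomorphism algebra of a vector bundle
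on a dense open subscheme of $\cX'$. Extend this bundle to a coherent
$\Lambda$-module on $\cX'$ and divide by its torsion. We get a vector bundle
$T$, and $\Lambda\to{\mathcal E}nd(T)$ is a homomorphism of Azumaya algebras
of the same rank, hence an isomorphism. Lemma \ref{tilt} gives
$\cX\prec\cX'$. Now apply Theorem \ref{orb} to the components of $\cX'$ and
use Lemma \ref{basic}(iii).
\end{proof}

\begin{coro}
For any action of a finite group on a smooth projective curve, the
equivariant derived category embeds fully faithfully in the derived category
of a smooth Fano variety.
\end{coro}

\begin{rem}\label{wall}
For parabolic bundles of rank $m$ and degree $d$ with full flags, the
anticanonical weights are $0,\frac1m,\ldots,\frac{m-1}m$. The parabolic slope
is then $(2d+n(m-1))/2m$, and twice this number lies in $\frac1m{\mathbb Z}$.
If $m\ge3$, every class in $\frac1m{\mathbb Z}/{\mathbb Z}$ is a sum of two
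distinct weights. So the weights lie on a numerical wall defined by
subbundles of rank $2$, for every $d$ and every $n\ge1$.
\end{rem}

\section{The Hecke correspondence on the root stack}\label{hecke}

This section is devoted to Proposition \ref{two}. We work on the moduli stack
of all bundles, where both projections of the Hecke correspondence are
projective bundles. We first show that the unstable bundles do not contribute
to the cohomology which concerns us.

Write $\cC=C_2$ and let $\pi:\cC\to C$ be the projection. Let $\fM$ be the
stack of bundles $E$ of rank $2$ on $\cC$ with an isomorphism
$\det E\cong\cO(\tD)$. Let $\cE$ be the universal bundle on $\cC\times\fM$.
For a product of $\cC$ with any stack, we denote by $q$ the projection to
$\cC$ and by $p$ the other projection.

At a stacky point the fibre of $E$ is the sum of the two characters of
$\mu_2$. The bundle $V=\pi_*E$ has trivial determinant, and the kernel of
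$V_{p_i}\to E_{p_i}$ is a line $\ell_i$. By \cite{bi,bo}, this identifies
$\fM$ with the stack of ${\rm SL}_2$-bundles on $C$ with a line at each
$p_i$. Slope stability corresponds to parabolic stability for the weights
$(0,\frac12)$. In particular $\fM$ is smooth and irreducible of dimension
$3g-3+n$.

Line bundles on $\cC$ have degree in $\frac12{\mathbb Z}$, while $E$ has
slope $n/4$. As $n$ is odd, every semistable $E$ is stable. The stable locus
$\fM^s$ is therefore a $\mu_2$-gerbe over $M$, and $M$ is smooth and
projective \cite{ms,my}.

An unstable bundle $E$ fits in a unique sequence
\begin{equation}\label{hn}
0\longrightarrow A\longrightarrow E\longrightarrow B\longrightarrow0
\end{equation}
with $A$ a line bundle of degree $a>n/4$ and $B=A^{-1}(\tD)$. We recall the
Harder--Narasimhan stratification (see \cite{ab,ni}). For each component
$\fZ$ of the Picard stack of $\cC$ of degree $a>n/4$, the stack $\fS$ of
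extensions \eqref{hn} with $A\in\fZ$ is a smooth locally closed substack of
$\fM$. Its normal bundle $N$ is pulled back from $\fZ$ and has fibres
$H^1(\cC,A^{-1}\otimes B)$. The union $\fM_{\le a}$ of $\fM^s$ and the strata
of degree at most $a$ is open and of finite type, and the finitely many
strata of degree $a$ are closed in it.

\begin{lemma}\label{codim}
Each stratum $\fS$ has codimension $c\ge2$. In particular $M$ is not empty.
\end{lemma}

\begin{proof}
The line bundle $A^{-1}\otimes B=A^{-2}(\tD)$ has degree $n/2-2a$, and
$\mu_2$ acts non-trivially on its fibre at every $p_i$. Its direct image on
$C$ thus has degree $-2a<0$. Since $2a$ is an integer greater than $n/2$,
$$
c\,=\,2a+g-1\,\ge\,\frac{n+1}2+g-1\,\ge\,2 .\qedhere
$$
\end{proof}

The following fact is well known. We include a proof which covers every genus.

\begin{lemma}\label{fano}
$M$ is a Fano variety. Hence $R\Gamma(M,\cO_M)=\CC$.
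\end{lemma}

\begin{proof}
Take a double cover $C'\to C$, of genus at least $2$, branched over a reduced
divisor containing $D$. It factors through a finite morphism
$\rho:C'\to\cC$. Pull-back by $\rho$ preserves semistability, because a
maximal destabilising subbundle is invariant under the covering involution
and so descends. We obtain a morphism $r$ from $M$ to the moduli space $M'$
of semistable bundles of rank $2$ and determinant $\rho^*\cO(\tD)$ on $C'$.

If $E$ lies in a given fibre of $r$, then $\rho^*E$ maps onto one of finitely
many stable bundles $W$ of slope $n/2$, and $\Hom(E,\rho_*W)\ne0$. By
adjunction, $\rho_*W$ has no semistable subsheaf of slope greater than $n/4$.
So $E$ is one of the Jordan--H\"older factors of the first step of the
Harder--Narasimhan filtration of $\rho_*W$. Thus $r$ is finite.

Consider a morphism from a smooth projective curve $\Gamma$ to $\fM^s$, given
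by families $E$, $V$ and $\ell_i$. Riemann--Roch for the trace-free
endomorphisms of $V$, together with the relative tangent bundles $\ell_i^{-2}$,
gives
$$
-K_M\cdot\Gamma\,=\,4c_2(V)-2\sum_i\deg\ell_i\,=\,4c_2(E)\,=\,2c_2(\rho^*E).
$$
For the second equality, note that $E/\pi^*V$ is the direct sum of the sheaves
$\cO_{\tilde p_i}(\tilde p_i)\boxtimes\ell_i$, and $\deg\tilde p_i=\frac12$.
The degree on $\Gamma$ of the ample determinant bundle of $M'$ \cite{dn} is a
fixed positive multiple of $c_2(\rho^*E)$. Every curve in $M$ is the image of
such a $\Gamma$. Hence $-K_M$ is numerically a positive multiple of the
pull-back by $r$ of an ample class, and is ample.
\end{proof}

The stack $\fZ$ is a ${\mathbb G}_m$-gerbe, so sheaves on $\cC\times\fZ$
decompose by weight. We normalise so that $A$ has weight $1$. Then $B$ has
weight $-1$ and $N$ has weight $-2$. We say that a vector bundle on
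$\cC\times\fM$ has {\em weights at most $w$} if its restriction to each
$\cC\times\fS$ has a filtration whose quotients are pull-backs of vector
bundles of weight at most $w$ on $\cC\times\fZ$. The next proposition is a
case of the quantisation theorem of \cite{te} (see also \cite{hl}).

\begin{propn}\label{quant}
If $F$ is a vector bundle on $\cC\times\fM$ with weights at most $2$, then
the restriction map $Rq_*F\to Rq_*(F|_{\cC\times\fM^s})$ is an isomorphism.
\end{propn}

\begin{proof}
Let $U$ be an affine scheme \'etale over $\cC$. The complex
$R\Gamma(U\times\fM,F)$ is the derived inverse limit of the complexes
$R\Gamma(U\times\fM_{\le a},F)$. So it is enough to prove that, for a stratum
$\fS$ of degree $a$, the cohomology of $F$ on $U\times\fM_{\le a}$ with
supports in $U\times\fS$ vanishes. There is only one non-zero local
cohomology sheaf, and it has an exhaustive increasing filtration with quotients
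\begin{equation}\label{loc}
F|_{U\times\fS}\otimes\det N\otimes\Sym^jN,\qquad j\ge0 .
\end{equation}
By Lemma \ref{codim}, these are filtered by pull-backs of bundles on
$U\times\fZ$ of weight at most $2-2c<0$.

The morphism $\sigma:\fS\to\fZ$ is locally of the form $[V_1/V_0]\to\fZ$,
where $V_0\to V_1$ is a complex of vector bundles of weight $2$ computing
$R\Gamma(\cC,B^{-1}\otimes A)$. So $R\sigma_*\cO_\fS$ is computed by a complex
with terms $\Sym V_1^*\otimes\bigwedge^iV_0^*$, and has weights at most $0$.
By the projection formula, the direct images of \eqref{loc} on $U\times\fZ$
have only negative weights. A sheaf of non-zero weight on a
${\mathbb G}_m$-gerbe has no cohomology, and the result follows.
\end{proof}

Every coherent sheaf $G$ on $\cC$ has a two-term resolution by vector bundles,
and their pull-backs have weight $0$. So on $\cC\times\fM$ we have
\begin{equation}\label{triv}
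Rq_*q^*G\,\cong\,G\otimes R\Gamma(M,\cO_M)\,=\,G .
\end{equation}

Now let $S$ be a simple object of the category of coherent sheaves on $\cC$.
Thus $S=L\otimes\cO_{\tilde x}$ for a point $x\in C$ and a line bundle $L$
on $\cC$. The sheaf
$$
W_S\,:=\,p_*\sHom(\cE,q^*S)
$$
is a vector bundle on $\fM$, of rank $1$ if $x\in D$ and of rank $2$
otherwise. In the next proof, the use of the second projection follows
\cite[Propositions 3.2 and 3.3]{bbn}.

\begin{propn}\label{inv}
$Rq_*(\cE^*\otimes p^*W_S^*)\cong S^\vee$.
\end{propn}

\begin{proof}
Let $f:\fH=\PP(W_S)\to\fM$ be the projection and let $H=\cO(1)$. Then
$Rf_*\cO_\fH=\cO_\fM$ and $Rf_*H=W_S^*$. On $\cC\times\fH$ there is a
tautological sequence, in which we omit pull-backs,
\begin{equation}\label{mod}
0\longrightarrow\cE'\longrightarrow\cE\longrightarrow S\boxtimes H
\longrightarrow0 .
\end{equation}
The bundles $E'$ of the family $\cE'$ have determinant $\cO(\tD-\tilde x)$
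and satisfy $\dim\Ext^1(S,E')=2$. The latter is clear if $x\notin D$. If
$x\in D$, then near $x$ we have $E\cong L\oplus L(-\tilde x)$, so
$E'\cong L(-\tilde x)^{\oplus2}$, and the assertion holds again.

Let $\fM'$ be the stack of bundles $E'$ of rank $2$ with
$\dim\Ext^1(S,E')=2$ and a given isomorphism
$\det E'\cong\cO(\tD-\tilde x)$. Then $\cE'$ defines a morphism
$\gamma:\fH\to\fM'$. Since $S$ is simple, a non-split extension of $S$ by
$E'$ is locally free, and it has determinant $\cO(\tD)$. Hence $\gamma$ is
the $\PP^1$-bundle with fibres $\PP(\Ext^1(S,E'))$. The class of \eqref{mod}
identifies $H$ with the tautological bundle $\cO(-1)$ of this $\PP^1$-bundle.

Dualising \eqref{mod} and tensoring by $H$, we obtain
$$
0\longrightarrow\cE^*\otimes H\longrightarrow\cE'^*\otimes H
\longrightarrow q^*\sExt^1(S,\cO_\cC)\longrightarrow0 .
$$
The bundle $\cE'$ comes from $\cC\times\fM'$, and $H$ has degree $-1$ on the
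fibres of $\gamma$. So all direct images of the middle term on
$\cC\times\fM'$ vanish, and therefore so do those on $\cC$. We compute the
direct images of the outer terms by way of $f$. Using \eqref{triv}, we find
$$
Rq_*(\cE^*\otimes p^*W_S^*)\,\cong\,\sExt^1(S,\cO_\cC)[-1]\,=\,S^\vee .
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
The first assertion is Lemma \ref{fano}. Fix a simple sheaf $S_0$ supported
at $p_1$. The automorphism $-1$ acts by $-1$ both on $\cE$ and on the line
bundle $W_{S_0}$. Hence the restriction of $\cE\otimes p^*W_{S_0}$ to
$\cC\times\fM^s$ descends to a bundle $\cU$ on $\cC\times M$. The functor
$$
\Phi:\Db(\cC)\longrightarrow\Db(M),\qquad\Phi(F)=Rp_*(\cU^*\otimes q^*F),
$$
has the left adjoint $\Psi(G)=\bigl(Rq_*(\cU^*\otimes p^*G^\vee)\bigr)^\vee$.
By Serre duality it also has a right adjoint $\Psi'$.

Let $S$ be simple. Then $\Phi(S)$ is a non-zero vector bundle, and
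$\cU^*\otimes p^*\Phi(S)^*$ pulls back to $\cE^*\otimes p^*W_S^*$ on
$\cC\times\fM^s$. By \eqref{hn}, each of $\cE^*$ and $p^*W_S^*$ has weights
at most $1$. So Propositions \ref{quant} and \ref{inv} give
$\Psi\Phi(S)\cong S$. The counit $\Psi\Phi(S)\to S$ is adjoint to the
identity of $\Phi(S)$, so it is non-zero. As $S$ is simple, it is an
isomorphism. Consequently
$$
\Phi:R\Hom(S,F)\longrightarrow R\Hom(\Phi(S),\Phi(F))
$$
is an isomorphism for all $F\in\Db(\cC)$.

This says that the cone $Q$ of the unit $F\to\Psi'\Phi(F)$ satisfies
$R\Hom(S,Q)=0$ for all simple $S$. By Serre duality, $R\Hom(Q,S)=0$ for all
simple $S$. If $Q$ were non-zero, its top cohomology sheaf would have a simple
quotient, a contradiction. So $Q=0$ and $\Phi$ is fully faithful.
\end{proof}

\section{Proof of Proposition \ref{reduce}}\label{order}

We shall apply Lemma \ref{tilt} with base $C$. On $C_m$ take
$P=\bigoplus_{j=0}^{m-1}\cO(j\tD)$. Every character of $\mu_m$ occurs in the
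fibre of $P$ at each stacky point, so $P$ is a relative generator. For
$0\le i,j\le m-1$,
\begin{equation}\label{ord}
h\bigl(\cO(i\tD),\cO(j\tD)\bigr)\,=\,
\begin{cases}\cO_C&\text{if }i\le j,\\ \cO_C(-D)&\text{if }i>j,\end{cases}
\end{equation}
and composition is multiplication of functions. We must find sheaves
$T_0,\ldots,T_{m-1}$ on $C_2\times\FF_1^{\,m-2}$ with the same morphisms.

If $e\subset\FF_1$ is the exceptional curve, then
$R\Gamma(\cO)=R\Gamma(\cO(e))=\CC$ and $R\Gamma(\cO(-e))=0$. Let $e_l$ be the
inverse image of $e$ under the $l$-th projection of $\FF_1^{\,m-2}$. Put
$$
A_0=0,\qquad A_j=\cO(e_1+\cdots+e_{j-1})\quad(1\le j\le m-1),\qquad A=A_{m-1}.
$$
This is a strictly increasing chain of subsheaves of $A$. For $i\ge1$, the
K\"unneth formula shows that $R\Hom(A_i,A_j)$ is spanned by the inclusion if
$i\le j$ and is zero if $i>j$. Hence, for $i\ge1$ and $j\ge0$,
\begin{equation}\label{chain}
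R\Hom(A_i,A/A_j)\,=\,
\begin{cases}0&\text{if }i\le j,\\ \CC&\text{if }i>j.\end{cases}
\end{equation}

For the rest of the section $\tD$ denotes the divisor on $C_2$, and
$S=\cO(\tD)/\cO$. The direct image of $S$ on $C$ is zero, and
$S^\vee=\cO_\tD[-1]$. So on $C_2$ we have
\begin{equation}\label{three}
h(\cO,S)=0,\qquad h(S,\cO(\tD))=0,\qquad h(S,\cO)=\cO_D[-1].
\end{equation}
Define
$$
T_j\,:=\,\cO\boxtimes A+\cO(\tD)\boxtimes A_j\ \subset\ \cO(\tD)\boxtimes A,
\qquad0\le j\le m-1 .
$$
These are torsion-free sheaves of rank $1$. The two summands meet in
$\cO\boxtimes A_j$, so there are exact sequences
\begin{equation}\label{s1}
0\longrightarrow T_0\longrightarrow T_j\longrightarrow S\boxtimes A_j
\longrightarrow0
\end{equation}
and
\begin{equation}\label{s2}
0\longrightarrow\cO(\tD)\boxtimes A_j\longrightarrow T_j\longrightarrow
\cO\boxtimes(A/A_j)\longrightarrow0 .
\end{equation}
By \eqref{three} and \eqref{s1}, $h(T_0,T_j)=\cO_C$, generated by the
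inclusion. For $i\ge1$, \eqref{three} and \eqref{s2} give
$$
h(S\boxtimes A_i,T_j)\,\cong\,\cO_D[-1]\otimes R\Hom(A_i,A/A_j).
$$

Now apply $h(-,T_j)$ to the sequence \eqref{s1} for $T_i$, and use
\eqref{chain}. If $i\le j$, we get $h(T_i,T_j)=\cO_C$, again generated by the
inclusion. If $i>j$, the complex $h(T_i,T_j)$ has at most two cohomology
sheaves, and they fit in an exact sequence
$$
0\longrightarrow h^0(T_i,T_j)\longrightarrow\cO_C
\stackrel{\delta}{\longrightarrow}\cO_D\longrightarrow h^1(T_i,T_j)
\longrightarrow0 .
$$
Suppose that $\delta(1)$ vanishes at a point of $D$. Then, over a
neighbourhood of that point, the inclusion $T_0\subset T_j$ extends to a
homomorphism $T_i\to T_j$. The sheaves are torsion-free and agree away from
$D$, so this means that $T_i\subset T_j$ there. This contradicts \eqref{s1},
since $A_j\subsetneq A_i$. As $D$ is reduced, we conclude that $\delta$ is
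surjective and that $h(T_i,T_j)=\cO_C(-D)$.

In all cases the homomorphisms are multiplications by functions on $C$.
Comparing with \eqref{ord}, we see that $T=\bigoplus_jT_j$ satisfies
$h(T,T)\cong h(P,P)$ as $\cO_C$-algebras. Lemma \ref{tilt} completes the
proof. \hfill$\Box$

\medskip
This finishes the proofs of Theorems \ref{orb} and \ref{dm}.

\section{Toroidal modifications}

Let $X$ be a smooth projective variety and let $D=\sum D_i$ be a simple normal
crossing divisor with irreducible components $D_i$. By an {\em elementary
blow-up} of $(X,D)$ we mean the blow-up $X'$ of $X$ in the intersection of two
components of $D$, equipped with the reduced inverse image $D'$ of $D$. This
is again a simple normal crossing divisor.

We show that an elementary blow-up can be traded for a doubling of the order
of the roots. This is an instance of the relation between log canonical
classes and derived categories found by Y. Kawamata \cite{ka}; here it has a
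short direct proof.

\begin{propn}\label{blow}
If $(X',D')$ is an elementary blow-up of $(X,D)$, then $X'_m\prec X_{2m}$ for
all $m\ge1$.
\end{propn}

\begin{proof}
Let the centre be $D_1\cap D_2$. Let $I$ be the ideal of
$\tD_1\cap\tD_2$ in $X_m$, and let $\cX$ be the blow-up of $X_m$ in $I$, with
exceptional divisor $E$.

We claim that $\cX\cong X'_m$. Let $x$, $y$ be local equations of $D_1$,
$D_2$, with $m$-th roots $u$, $v$. On $\cX$ the ideal $(x,y)=(u^m,v^m)$ becomes
$\cO(-mE)$, so $\cX$ maps to $X'$. Each component of $D'$ pulls back to $m$
times a divisor,so this map lifts to $X'_m$. In the chart with coordinates $u$ and $w=v/u$, we
have $u^m=x$ and $w^m=y/x$, and the characters by which $\mu_m^2$ acts on $u$
and $w$ form a basis of its character group. So $\cX\to X'_m$ is an
isomorphism on this chart, and likewise on the other.

The bundle $P=\cO\oplus\cO(-E)$ is a relative generator for $\cX\to X_m$,
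because $\cX$ is locally closed in a $\PP^1$-bundle with
$\cO(1)=\cO(-E)$. We have
\begin{equation}\label{bl}
h(\cO,\cO(-E))=I,\qquad
h(\cO,\cO)=h(\cO(-E),\cO(-E))=h(\cO(-E),\cO)=\cO_{X_m}.
\end{equation}

Let $\pi':\cX'\to X_m$ be obtained by taking square roots of $\tD_1$ and
$\tD_2$, and let $B_1$, $B_2$ be the resulting divisors. The functor $\pi'_*$
is exact. Let $J$ be the ideal of $B_1\cap B_2$, so that $\pi'_*J=I$. We have
$\sHom(J,\cO)=\sHom(J,J)=\cO$. The Koszul resolution of $J$ shows that the only
other non-zero $\sExt$ sheaves are
$$
\sExt^1(J,\cO)=\cO_{B_1\cap B_2}(B_1+B_2),\qquad
\sExt^1(J,J)=\cO_{B_1\cap B_2}(B_1)\oplus\cO_{B_1\cap B_2}(B_2).
$$
The relative stabiliser $\mu_2^2$ acts on each of these three line bundles by
a non-trivial character, so $\pi'_*$ kills them. Hence \eqref{bl} holds on
$\cX'$ with $J$ in place of $\cO(-E)$. In both cases composition is
multiplication of functions.

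Lemma \ref{tilt} with $T=\cO\oplus J$ gives $\cX\prec\cX'$. Finally $X_{2m}$ is
obtained from $\cX'$ by taking square roots of the remaining components, so
$\cX'\prec X_{2m}$.
\end{proof}

We also need the principalisation of monomial ideals by blow-ups in
codimension two (see \cite{go}), whose proof we recall.

\begin{lemma}\label{prin}
Let $G_1,\ldots,G_s$ be effective divisors supported on $D$. After a finite
sequence of elementary blow-ups, the inverse image of the ideal
$\sum_\alpha\cO_X(-G_\alpha)$ is invertible.
\end{lemma}

\begin{proof}
Consider first a single divisor $G=\sum a_iD_i$ with integer coefficients.
Call a pair $(D_i,D_j)$ {\em bad} if the two components meet and $a_i>0>a_j$,
and call $a_i-a_j$ its height. Blow up the intersection of a bad pair of
maximal height. This separates the pair, and the exceptional divisor has
coefficient $a_i+a_j$ in the pull-back of $G$.

If $a_i+a_j=0$, no new bad pair appears. If $a_i+a_j>0$, a new bad pair
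consists of an exceptional component and the strict transform of some $D_l$
such that $(D_i,D_l)$ was bad. Its height is $a_i+a_j-a_l<a_i-a_l$. The case
$a_i+a_j<0$ is symmetric. So the new bad pairs have less than the maximal
height, and after finitely many steps none is left. Near each point, one of
$\pm G$ is then effective, and this remains true after further blow-ups.

Do this in turn for all the differences $G_\alpha-G_\beta$. The ideals
$\cO(-G_\alpha)$ become locally totally ordered by inclusion, so their sum is
locally equal to one of them.
\end{proof}

\begin{thm}\label{tor}
Let $I$ be a monomial ideal on $X=C_1\times\cdots\times C_k$, and let $Y$ be a
smooth projective variety which admits a birational morphism $\Bl_IX\to Y$.
Then $Y$ has a Fano host of the form
$$
M(C_1,D_1)\times\cdots\times M(C_k,D_k)\times\FF_1^{\,N}.
$$
\end{thm}

\begin{proof}
Write $I=\sum_\alpha\cO_X(-G_\alpha)$. Choose on each $C_i$ a reduced divisor
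$D_i$ of odd degree at least $5$, in such a way that the sum $D$ of their
inverse images contains the supports of all the $G_\alpha$. The root stack
$X_m$ of $(X,D)$ is the product of the $m$-th root stacks of the pairs
$(C_i,D_i)$.

By Lemma \ref{prin}, some $X'$ obtained from $X$ by $l$ elementary blow-ups
maps birationally to $\Bl_IX$, and hence to $Y$. Put $m=2^{l+1}$. Lemma
\ref{basic}(i) and $l$ applications of Proposition \ref{blow} give
$$
Y\,\prec\,X'\,\prec\,X_{2^l}\,\prec\,X_m .
$$
By Lemma \ref{basic}(ii) and Propositions \ref{two} and \ref{reduce},
$$
X_m\,\prec\,\prod_{i=1}^k\bigl(M(C_i,D_i)\times\FF_1^{\,m-2}\bigr).\qedhere
$$
\end{proof}

The hypothesis holds whenever $Y$ has a parametrisation with separated
variables.

\begin{coro}\label{sep}
Let $Y\subset\PP^s$ be a smooth projective variety. Suppose that there is a
birational map
$$
(\varphi_0:\cdots:\varphi_s):C_1\times\cdots\times C_k\dashrightarrow Y
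$$
in which each $\varphi_\alpha$ is a product of non-zero rational functions on
the factors. Then $Y$ is a Fano visitor.
\end{coro}

\begin{proof}
The divisors of the $\varphi_\alpha$ are vertical. Choose a vertical divisor
$G$ such that every $G_\alpha=G+{\rm div}(\varphi_\alpha)$ is effective. The
map becomes a morphism on the blow-up of the monomial ideal
$\sum_\alpha\cO(-G_\alpha)$.
\end{proof}

\begin{coro}\label{tvar}
Let $Y$ be a smooth projective variety with a faithful action of a torus of
dimension $\dim Y-1$. Then $Y$ is a Fano visitor.
\end{coro}

\begin{proof}
By Sumihiro's theorem \cite{su}, $Y$ has an equivariant embedding in a
projective space with a linear action of the torus. Choose coordinates
$z_0,\ldots,z_s$ which are eigenvectors, discarding any that vanish on $Y$.
The semi-invariant functions $z_\alpha/z_0$ generate $\CC(Y)$. As the action is
faithful, their weights generate the character lattice. So there are
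semi-invariant rational functions $t_1,\ldots,t_k$, where $k=\dim Y-1$, whose
weights form a basis of this lattice.

Let $K$ be the field of invariant functions. Each $z_\alpha/z_0$ is the product
of an element of $K$ and a Laurent monomial in the $t_i$, so
$\CC(Y)=K(t_1,\ldots,t_k)$. Distinct monomials have distinct weights, so the
$t_i$ are algebraically independent over $K$. Thus $K$ is the function field of
a smooth projective curve $C$, and Corollary \ref{sep} applies to the resulting
birational map $C\times(\PP^1)^k\dashrightarrow Y$.
\end{proof}

Our last application concerns varieties which in general have no torus action.

\begin{coro}\label{pts}
Let $Y_0$ be a product of smooth projective curves, or a $\PP^1$-bundle over a
smooth projective curve. Then the blow-up of $Y_0$ in any finite set $\Sigma$
of distinct points is a Fano visitor.
\end{coro}

\begin{proof}
On a product of curves, the ideal of a point is monomial, and a product of
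monomial ideals is monomial. This proves the first case.

Now let $Y_0=\PP(V)$, where $V$ is a bundle of rank $2$ on a curve $C$. We may
suppose that $V$ is globally generated. By Kleiman's transversality theorem, a
general homomorphism $\cO_C^{\oplus2}\to V$ degenerates on a reduced divisor
which does not meet the image of $\Sigma$. The induced map
$C\times\PP^1\dashrightarrow Y_0$ is an elementary transformation over each
point of this divisor and an isomorphism elsewhere. So $\Bl_\Sigma Y_0$ is
dominated birationally by the blow-up of $C\times\PP^1$ in a finite set of
distinct points, and Theorem \ref{tor} applies.
\end{proof}

\end{document}
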